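\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Complete invariants for sets of extensions]{Complete invariants for ordered sets of extensions with compact remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

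\begin{abstract}
Let $\PP$ be a compactness--like topological property and let $X$ be a locally--$\PP$ non--$\PP$ Tychonoff space. Generalizing a theorem of Magill, Koushesh showed that the ordered set of $\PP$--extensions of $X$ with compact remainder determines a certain compact subspace $K$ of $\beta X\setminus X$. Under an extra assumption he proved the same for the minimal $\PP$--extensions. We replace these necessary conditions by necessary and sufficient ones, with no further assumption on $X$, and we describe all order--isomorphisms.

The complete invariant of the first ordered set is the pair $(\beta X\setminus X,K)$, up to bijections which preserve compact sets. The same holds for minimal extensions with exactly two exceptions, one of which is a topological form of Whitney's twist of a graph. We also classify the ordered sets of maximal $\PP$--extensions, in response to a question of Koushesh, and we extend the first classification to all perfect properties. Every pair consisting of a Tychonoff space and a non--empty compact subspace occurs as an invariant.
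\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All spaces in this article are Tychonoff. An \emph{extension} of a space $X$ is a space $Y$ in which $X$ is dense, and $Y\setminus X$ is its \emph{remainder}. We write $Y\leq Y'$ when $\mathrm{id}_X$ extends to a continuous mapping $Y'\to Y$, and we identify $Y$ with $Y'$ when it extends to a homeomorphism. Put $X^*=\beta X\setminus X$. For a topological property $\PP$ we study the following three sets, ordered by $\leq$.
\begin{itemize}
\item $\EE_\PP(X)$ consists of the extensions of $X$ which have $\PP$ and whose remainder is compact and non--empty.
\item $\MM_\PP(X)$ consists of the \emph{minimal $\PP$--extensions}: those $Y\in\EE_\PP(X)$ of which no proper subspace belongs to $\EE_\PP(X)$.
\item $\NN_\PP(X)$ consists of the \emph{maximal $\PP$--extensions}: those $Y\in\EE_\PP(X)$ for which no strictly finer topology on $Y$ gives a member of $\EE_\PP(X)$.
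\end{itemize}

If $\PP$ is compactness and $X$ is locally compact and non--compact, then all three are the lattice of compactifications of $X$. By a theorem of K.D. Magill, Jr. \cite{Mag}, this lattice determines $X^*$ and is determined by it.

M.R. Koushesh \cite{Ko1} considered the wider class of compactness--like properties $\PP$. He attached to each locally--$\PP$ non--$\PP$ space $X$ a compact set $K=\beta X\setminus\lambda_\PP X\subseteq X^*$ and proved that $K$ is a complete invariant of $\MM_\PP(X)\cap\NN_\PP(X)$. He also proved that $\MM_\PP(X)$ determines $K$ when $|X^*\setminus K|\geq2$, but is not determined by it. He asked how his results carry over to maximal extensions (Question 6.1 of \cite{Ko1}). Later he showed in \cite{Ko2} that $\EE_\PP(X)$ determines $K$ and, for locally compact $X$, also $X^*\setminus K$. These conditions do not say how the two parts of $X^*$ are attached to each other, and even together they are not sufficient (Example \ref{ex:attach}).

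We give complete invariants for all three sets. Call a bijection a \emph{$k$--homeomorphism} if both it and its inverse carry compact sets to compact sets. For $\PP$, $X$ and $K$ as above we prove the following.
\begin{itemize}
\item $\EE_\PP(X)$ determines, and is determined by, the pair $(X^*,K)$ up to $k$--homeomorphism (Theorem \ref{thm:E}). For locally compact spaces this means up to homeomorphism.
\item The same is true of $\MM_\PP(X)$, with exactly two modifications (Theorem \ref{thm:M}). If $|X^*\setminus K|=1$, then $K$ must be replaced by $X^*$. If $|K|=2$, then $X^*$ may be cut along $K$ and glued back with the two points interchanged.
\item $\NN_\PP(X)$ determines, and is determined by, the pair $(X^*,K)$ up to a weaker equivalence, which forgets where in $K$ the isolated points accumulate (Theorem \ref{thm:N}). One degenerate class of pairs has to be normalized first.
\end{itemize}
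In each case we find every order--isomorphism. The results also cover pseudocompactness and realcompactness. For $\EE_\PP(X)$ we obtain a classification for all perfect properties and all spaces (Theorem \ref{thm:perfect}).

The idea of recovering points from the extensions which identify just two points is due to Magill. The role of $k$--homeomorphisms goes back to M.C. Rayburn's necessary condition for the semilattices of compactifications of two arbitrary spaces to be isomorphic \cite{R}. For related generalizations of Magill's theorem see \cite{MRW} and \cite{Th}.

In Section 2 we translate extensions into relations on $X^*$. Sections 3, 4 and 5 treat $\MM_\PP(X)$, $\EE_\PP(X)$ and $\NN_\PP(X)$, respectively. In Section 6 we specialize to locally compact spaces, realize all possible invariants and give examples. Section 7 records what remains open.

Our terminology follows \cite{E} and \cite{Ko1}. A property is \emph{perfect} if it passes to images and to preimages under perfect surjections. It is \emph{compactness--like} if moreover it passes to clopen subspaces and finite sums and satisfies Mr\'owka's condition (W). The latter says that a space has the property whenever the complements of the members of an open base at one of its points have it. The set $\lambda_\PP X$ is the union of the interiors of the sets $\cl_{\beta X}A$, where $A$ runs over the zero--sets of $X$ with $\PP$. The auxiliary property $\mathcal Q$ of \cite{Ko1} is omitted, since by Lemma 2.8 of \cite{Ko1} it passes from $X$ to every member of $\EE_\PP(X)$.

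For a set $A$ we write $A^2=A\times A$. We denote by $\Delta_A$ the diagonal of $A^2$ and by $[A]^2$ the set of two--point subsets of $A$. For a mapping $h$ and a relation $R$ we write $h[R]$ for $(h\times h)[R]$.

\section{Extensions with compact remainder as relations}

\begin{definition}
A \emph{compact relation} in a space $Z$ is a non--empty compact set $R\subseteq Z^2$ which is an equivalence relation on $\dom R=\{z:(z,z)\in R\}$. Let $Y$ be an extension of $X$ with non--empty compact remainder, and let $\phi_Y:\beta X\to\beta Y$ extend $\mathrm{id}_X$. We associate with $Y$ the following compact relation in $X^*$:
\[R_Y=\{(s,t):\phi_Y(s)=\phi_Y(t)\in Y\setminus X\}.\]
Its classes correspond to the points of $Y\setminus X$.
\end{definition}

The next lemma is essentially contained in Section 2 of \cite{Ko1}.

\begin{lemma}\label{lem:dict}
The assignment $Y\mapsto R_Y$ is a bijection from the extensions of $X$ with non--empty compact remainder onto the compact relations in $X^*$. Moreover:
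\begin{itemize}
\item[\rm(1)] $\phi_Y$ restricts to a perfect mapping of $X\cup\dom R_Y$ onto $Y$.
\item[\rm(2)] $Y_1\leq Y_2$ if and only if $R_{Y_2}\subseteq R_{Y_1}$. In this case the mapping $Y_2\to Y_1$ sends each class to the class containing it.
\end{itemize}
\end{lemma}

\begin{proof}
A continuous mapping between compactifications of a space which fixes that space sends remainder to remainder (Theorem 3.5.7 of \cite{E}). Hence $\phi_Y^{-1}[Y]=X\cup\dom R_Y$, which gives (1). It also follows that $R_Y$ can be computed with any compactification of $Y$ in place of $\beta Y$.

If $f:Y_2\to Y_1$ is continuous and fixes $X$, then $f\phi_{Y_2}=\phi_{Y_1}$ on $X\cup\dom R_{Y_2}$, by density. Thus $R_{Y_2}\subseteq R_{Y_1}$ and $f$ acts as stated. Conversely, if $R_{Y_2}\subseteq R_{Y_1}$, then the restriction of $\phi_{Y_1}$ to $X\cup\dom R_{Y_2}$ factors through the quotient mapping in (1). This proves (2), and injectivity follows.

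Given a compact relation $R$, let $q$ be the quotient mapping of $\beta X$ by the closed equivalence relation $R\cup\Delta_{\beta X}$. Then $q[\beta X]$ is a compactification of $X$, and its subspace $Y=X\cup q[\dom R]$ satisfies $R_Y=R$.
\end{proof}

\begin{definition}
Let $\CC_\PP(X)$ be the family of non--empty compact sets $C\subseteq X^*$ such that $X\cup C$ has $\PP$. We call $\PP$ \emph{admissible} if, for all $X$ and $Y$ as above, $Y$ has $\PP$ exactly when $\dom R_Y\in\CC_\PP(X)$.

A non--empty compact set $K\subseteq X^*$ is the \emph{$\PP$--kernel} of $X$ if $\PP$ is admissible, $X$ is non--$\PP$, and $\CC_\PP(X)$ consists of all compact sets $C$ with $K\subseteq C\subseteq X^*$.
\end{definition}

The following facts come from \cite{Ko1} and \cite{Ko2}.

\begin{lemma}\label{lem:kernel}
Perfect properties, pseudocompactness and realcompactness are admissible. A locally--$\PP$ non--$\PP$ space $X$ has the $\PP$--kernel
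\begin{itemize}
\item[\rm(1)] $\beta X\setminus\lambda_\PP X$, if $\PP$ is compactness--like;
\item[\rm(2)] $\cl_{\beta X}(\beta X\setminus\upsilon X)$, if $\PP$ is pseudocompactness;
\item[\rm(3)] $\cl_{\beta X}(\upsilon X\setminus X)$, if $\PP$ is realcompactness.
\end{itemize}
\end{lemma}

\begin{proof}
Perfect properties are admissible by Lemma \ref{lem:dict}(1). Part (1) is Lemmas 2.8, 2.10 and 4.10 of \cite{Ko1}.

Let $C=\dom R_Y$. By Lemma 2.9 of \cite{Ko1}, $\phi_Y$ maps the open set $\beta X\setminus C$ homeomorphically onto the open set $\beta Y\setminus(Y\setminus X)$. A point of $\beta X$ is outside $\upsilon X$ exactly when it lies in a $G_\delta$--set missing $X$, and likewise for $Y$. So a point of $X^*\setminus C$ is in $\upsilon X$ if and only if its image is in $\upsilon Y$. Hence $Y$ is pseudocompact if and only if $\beta X\setminus\upsilon X\subseteq C$, and realcompact if and only if $\upsilon X\setminus X\subseteq C$. The sets in (2) and (3) are non--empty because $X$ is non--$\PP$, and they miss $X$ because $X$ is locally--$\PP$ (see \cite{Ko2}).
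\end{proof}

\begin{notation}
A \emph{pair} $(Z,K)$ consists of a space $Z$ and a non--empty compact set $K\subseteq Z$. Let $\CC(Z,K)$ be the family of compact sets $C$ with $K\subseteq C\subseteq Z$. Among the compact relations $R$ with $\dom R\in\CC(Z,K)$ we single out
\begin{itemize}
\item the set $\sM(Z,K)$ of those all of whose classes meet $K$;
\item the set $\sN(Z,K)$ of those for which every non--empty open subset of $\dom R\setminus K$ contains a class.
\end{itemize}
Sets of relations are always ordered by inclusion.
\end{notation}

\begin{lemma}\label{lem:MN}
Let $X$ have the $\PP$--kernel $K$. Then $Y\mapsto R_Y$ carries $\MM_\PP(X)$ onto $\sM(X^*,K)$ and $\NN_\PP(X)$ onto $\sN(X^*,K)$.
\end{lemma}

\begin{proof}
Let $Y\in\EE_\PP(X)$. For compact $F\subseteq Y\setminus X$, the subspace $X\cup F$ has $\PP$ if and only if $K\subseteq\phi_Y^{-1}[F]$. So $Y$ is minimal exactly when $\phi_Y[K]=Y\setminus X$ (compare Theorem 2.11 of \cite{Ko1}).

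Finer topologies on $Y$ which give members of $\EE_\PP(X)$ correspond to those $Y'\in\EE_\PP(X)$ with $Y\leq Y'$ for which the mapping $Y'\to Y$ is bijective. By Lemma \ref{lem:dict}(2) this means that $R_{Y'}=R_Y\cap C^2$, where $C$ is a closed subset of $\dom R_Y$ which contains $K$ and meets every class. Thus $Y$ is maximal exactly when no such $C$ is proper. Now take complements in $\dom R_Y$.
\end{proof}

From now on we identify order--isomorphisms between sets of extensions with order--isomorphisms between the corresponding sets of relations.

A $k$--homeomorphism is a homeomorphism on each compact set, so it carries compact relations to compact relations. A $k$--homeomorphism \emph{of pairs} $(Z,K)\to(Z',K')$ is required to map $K$ onto $K'$.

\begin{lemma}\label{lem:off}
Let $(Z,K)$ and $(Z',K')$ be pairs. Let $g:Z\setminus K\to Z'\setminus K'$ be a bijection such that, for every $A\subseteq Z\setminus K$, the set $K\cup A$ is compact if and only if $K'\cup g[A]$ is compact. Then $g$ maps $A$ homeomorphically onto $g[A]$ whenever $K\cup A$ is compact.
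\end{lemma}

\begin{proof}
A subset $F$ of such an $A$ is closed in $A$ if and only if $K\cup F$ is compact. The same holds for $g[A]$ and $K'$.
\end{proof}

\section{Minimal $\PP$--extensions as partially ordered sets}

Our starting point is the following result (Lemma 4.35 and Theorem 4.36 of \cite{Ko1}).

\begin{theorem}[Koushesh \cite{Ko1}]\label{thm:Ko1}
Let $\PP$ be compactness--like. Let $X$ and $X'$ be locally--$\PP$ non--$\PP$ spaces such that $\lambda_\PP X\setminus X$ and $\lambda_\PP X'\setminus X'$ each have at least two points. If $\MM_\PP(X)$ and $\MM_\PP(X')$ are order--isomorphic, then $\beta X\setminus\lambda_\PP X$ and $\beta X'\setminus\lambda_\PP X'$ are homeomorphic. The converse is false.
\end{theorem}

To find the exact condition we pass to graphs. By a \emph{cycle} we mean the edge set of a finite cycle. A bijection between edge sets \emph{preserves cycles} if both it and its inverse carry cycles to cycles.

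\begin{theorem}[Whitney \cite{Wh}; see Section 5.3 of \cite{Ox}]\label{thm:Wh}
Let $G$ and $H$ be finite simple graphs without isolated vertices, and let $G$ be $3$--connected. Then every cycle--preserving bijection between their edge sets is induced by an isomorphism $G\to H$.
\end{theorem}

For sets $\emptyset\neq K\subseteq Z$, let $G(Z,K)$ be the graph on $Z$ whose edges are the two--point sets meeting $K$.

\begin{lemma}\label{lem:graph}
Suppose that $|Z\setminus K|\neq1$ and $|Z'\setminus K'|\neq1$. Let $\sigma$ be a cycle--preserving bijection from the edges of $G(Z,K)$ onto those of $G(Z',K')$. Then one of the following holds:
\begin{itemize}
\item[\rm(1)] $\sigma$ is induced by a bijection $h:Z\to Z'$ with $h[K]=K'$.
\item[\rm(2)] $|K|=|K'|=2$, $|Z\setminus K|\geq2$ and $|Z'\setminus K'|\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $|K|\geq3$ and $|Z|\geq4$. Let $F\subseteq Z$ be finite, with $|F\cap K|\geq3$ and $|F|\geq4$. The subgraph spanned by $F$ is $3$--connected, because after two vertices are deleted some remaining vertex is adjacent to all the others. By Theorem \ref{thm:Wh}, on this subgraph $\sigma$ is induced by an injection $h_F:F\to Z'$. This injection is unique, since each vertex is the intersection of two edges.

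The mappings $h_F$ therefore combine to an injection $h:Z\to Z'$ inducing $\sigma$. It is onto, as every point of $Z'$ lies on an edge. Since $|Z\setminus K|\neq1$, the set $K$ consists exactly of the vertices adjacent to all others, and similarly for $K'$. So (1) holds. The case $|K'|\geq3$, $|Z'|\geq4$ is symmetric.

Otherwise each of the two graphs is of one of the following kinds.
\begin{itemize}
\item[(a)] $Z=K$ and $|Z|\leq3$. The graph is a vertex, an edge or a triangle.
\item[(b)] $|K|=1$ and $|Z\setminus K|\geq2$. The graph is a star with at least two edges.
\item[(c)] $|K|=2$ and $|Z\setminus K|\geq2$. The graph contains at least two triangles.
\end{itemize}
As $\sigma$ preserves cycles, both graphs are of the same kind. For (a) and (b) every bijection of edges satisfies (1), and for (c) we have (2).
\end{proof}

For $R\in\sM(Z,K)$, let $E(R)$ be the set of edges $e$ of $G(Z,K)$ with $e^2\subseteq R$. Every class of $R$ meets $K$, so $R$ is generated by $\Delta_K$ and these edges. Consequently
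\begin{equation}\label{eq:edges}
R\subseteq S\quad\text{if and only if}\quad E(R)\subseteq E(S).
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $(Z,K)$ and $(Z',K')$ be pairs and let $\Theta:\sM(Z,K)\to\sM(Z',K')$ be an order--isomorphism.
\begin{itemize}
\item[\rm(1)] There is a cycle--preserving bijection $\sigma$ of edges such that $E(\Theta R)=\sigma[E(R)]$ for all $R$.
\item[\rm(2)] If $\sigma$ is induced by a bijection $h:Z\to Z'$ with $h[K]=K'$, then $h$ is a $k$--homeomorphism and $\Theta R=h[R]$ for all $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). The least element of $\sM(Z,K)$ is $\Delta_K$. By \eqref{eq:edges} the atoms are the relations $\Delta_K\cup e^2$, where $e$ is an edge (compare Lemma 4.17 of \cite{Ko1}). The action of $\Theta$ on atoms gives a bijection $\sigma$ with $E(\Theta R)=\sigma[E(R)]$.

Let $F$ be a finite set of edges. The join of the corresponding atoms is the union of $\Delta_K$ with the squares of the vertex sets of the components of $F$. So the atom of an edge $e$ is below this join exactly when a path in $F$ connects the ends of $e$. Cycles are therefore the minimal finite sets of atoms in which some member is below the join of the others. Hence $\sigma$ preserves cycles.

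(2). We have $\Theta R=h[R]$, since both are generated by $\Delta_{K'}$ and the same edges. A set $A$ meeting $K$ is compact if and only if it is a class of some member of $\sM(Z,K)$, namely of $\Delta_K\cup A^2$. So such an $A$ is compact if and only if $h[A]$ is. If $A$ is compact and misses $K$, then $h[A]$ is compact by Lemma \ref{lem:off}. The same applies to $h^{-1}$.
\end{proof}

We now describe the two other sources of order--isomorphisms.

\begin{definition}
The \emph{reduction} of a pair $(Z,K)$ is $(Z,Z)$ if $|Z\setminus K|=1$, and is $(Z,K)$ otherwise.
\end{definition}

If $Z\setminus K=\{u\}$, then $u$ is isolated and $R\mapsto R\cup\{(u,u)\}$ is an order--isomorphism $\sM(Z,K)\to\sM(Z,Z)$. Its inverse deletes $(u,u)$ whenever $\{u\}$ is a class. We use it to identify these two ordered sets.

\begin{definition}
Let $|K|=|K'|=2$. A \emph{splitting} of $(Z,K)$ is a representation $Z=Z_0\cup Z_1$ such that $Z_0\cap Z_1=K$ and each $Z_i$ meets every compact subset of $Z$ in a compact set. A \emph{twist} from $(Z,K)$ to $(Z',K')$ consists of splittings of both pairs together with $k$--homeomorphisms of pairs
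\[h_i:(Z_i,K)\to(Z_i',K')\quad(i=0,1)\qquad\text{such that}\qquad h_0|K\neq h_1|K.\]
\end{definition}

This is a topological version of the operation on graphs introduced in \cite{Wh}. Every edge lies in some $Z_i$, and only the edge $K$ lies in both. So a twist gives a bijection of edges, namely $e\mapsto h_i[e]$ for $e\subseteq Z_i$. We say that the twist \emph{induces} $\Theta$ if this bijection carries $E(R)$ onto $E(\Theta R)$ for all $R$.

\begin{theorem}\label{thm:M}
Let $X$ have a $\PP$--kernel and let $X'$ have a $\PP'$--kernel. Let $(Z,K)$ and $(Z',K')$ be the reductions of the pairs formed by $X^*$ and $X'^*$ with these kernels. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\MM_\PP(X)$ and $\MM_{\PP'}(X')$ are order--isomorphic.
\item[\rm(2)] The pairs $(Z,K)$ and $(Z',K')$ are $k$--homeomorphic, or $|K|=|K'|=2$ and there is a twist between them.
\end{itemize}
The order--isomorphisms are precisely the mappings induced by these $k$--homeomorphisms and twists.
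\end{theorem}

\begin{proof}
By Lemma \ref{lem:MN} we may work with $\sM(Z,K)$ and $\sM(Z',K')$.

(2) \emph{implies} (1). A $k$--homeomorphism $h$ of pairs gives the order--isomorphism $R\mapsto h[R]$. Consider a twist, let $K=\{a,b\}$, and write $A_i=A\cap Z_i$ for $A\subseteq Z$. A member of $\sM(Z,K)$ is either $C^2$ with $C\in\CC(Z,K)$, or $A^2\cup B^2$ with disjoint compact sets $A\ni a$ and $B\ni b$. Send these, respectively, to
\[\big(h_0[C_0]\cup h_1[C_1]\big)^2\quad\text{and}\quad\big(h_0[A_0]\cup h_1[B_1]\big)^2\cup\big(h_0[B_0]\cup h_1[A_1]\big)^2.\]
The displayed relations are compact, by the definition of a splitting. Since $h_0(a)=h_1(b)$ and $h_0(b)=h_1(a)$, they belong to $\sM(Z',K')$ and have the required edges. The inverse twist gives the inverse mapping, and both mappings preserve order by \eqref{eq:edges}.

(1) \emph{implies} (2). Let $\Theta$ be an order--isomorphism and take $\sigma$ as in Lemma \ref{lem:sigma}. If alternative (1) of Lemma \ref{lem:graph} holds, then Lemma \ref{lem:sigma}(2) finishes the proof. So assume alternative (2), and let $K=\{a,b\}$ and $K'=\{a',b'\}$.

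The triangles of $G(Z,K)$ have the vertex sets $K\cup\{u\}$ with $u\notin K$, and $K$ is the only edge lying on two of them. Hence $\sigma(K)=K'$, and there is a bijection $g:Z\setminus K\to Z'\setminus K'$ such that $\sigma$ maps the edges $\{a,u\},\{b,u\}$ to the edges $\{a',g(u)\},\{b',g(u)\}$ in some order.

Let $Z_0$ consist of $K$ and those $u$ for which $\sigma\{a,u\}=\{a',g(u)\}$. Let $Z_1$ consist of $K$ and the remaining $u$. Define $h_i$ on $Z_i$ to agree with $g$ off $K$, with
\[h_0(a)=h_1(b)=a',\qquad h_0(b)=h_1(a)=b',\]
and put $Z_i'=h_i[Z_i]$. The set $\sM(Z_i,K)$ consists of the members of $\sM(Z,K)$ all of whose edges lie in $Z_i$. So $\Theta$ maps it onto $\sM(Z_i',K')$, and $h_i$ is a $k$--homeomorphism by Lemma \ref{lem:sigma}(2).

It remains to check that we have splittings. Let $A$ be compact with $A\cap K=\{a\}$. The classes of $\Theta(A^2\cup\Delta_K)$ are $h_0[A\cap Z_0]$ and $h_1[A\cap Z_1]$. These are compact, and hence so are $A\cap Z_0$ and $A\cap Z_1$. The same holds if $A\cap K=\{b\}$. Every compact $C\subseteq Z$ is covered by two sets of these kinds: take disjoint open neighborhoods of $a$ and $b$, and remove one or the other from $C\cup K$. So $C\cap Z_i$ is compact. The argument for $Z_i'$ is symmetric. Thus $(h_0,h_1)$ is a twist, and it induces $\Theta$.
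\end{proof}

Both alternatives in (2) make $K$ and $K'$ homeomorphic, so Theorem \ref{thm:M} contains the implication in Theorem \ref{thm:Ko1}.

\section{$\PP$--extensions with compact remainder as partially ordered sets}

The closest earlier result is Theorem 1.6 of \cite{Ko2}. Theorems 1.4 and 1.5 there are its analogues for pseudocompactness and realcompactness.

\begin{theorem}[Koushesh \cite{Ko2}]\label{thm:Ko2}
Let $\PP$ be compactness--like, and let $X$ and $X'$ be locally--$\PP$ non--$\PP$ spaces with $\EE_\PP(X)$ and $\EE_\PP(X')$ order--isomorphic. Then $\beta X\setminus\lambda_\PP X$ and $\beta X'\setminus\lambda_\PP X'$ are homeomorphic. If $X$ and $X'$ are locally compact, then $\lambda_\PP X\setminus X$ and $\lambda_\PP X'\setminus X'$ are homeomorphic as well.
\end{theorem}

We first prove a classification which requires no kernel.

\begin{definition}
Let $\CC$ and $\CC'$ be families of non--empty compact subsets of two spaces. An \emph{isomorphism of families} consists of an order--isomorphism $\theta:(\CC,\subseteq)\to(\CC',\subseteq)$ and homeomorphisms $h_C:C\to\theta C$, for $C\in\CC$, such that
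\begin{equation}\label{eq:compat}
h_C[e]=h_D[e]\quad\text{whenever }C\subseteq D\text{ and }e\in[C]^2.
\end{equation}
For $|C|\geq3$ this condition says that $h_D|C=h_C$.
\end{definition}

\begin{theorem}\label{thm:perfect}
Let $\PP$ and $\PP'$ be admissible (for instance, perfect) properties, and let $X$ and $X'$ be any spaces. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\EE_\PP(X)$ and $\EE_{\PP'}(X')$ are order--isomorphic.
\item[\rm(2)] The families $\CC_\PP(X)$ and $\CC_{\PP'}(X')$ are isomorphic.
\end{itemize}
The order--isomorphisms are precisely the mappings $R\mapsto h_{\dom R}[R]$ given by isomorphisms of families.
\end{theorem}

\begin{proof}
Call the two families $\CC$ and $\CC'$. Let $\sE$ and $\sE'$ be the sets of compact relations with domain in $\CC$ and $\CC'$, respectively.

(2) \emph{implies} (1). We have $R\subseteq S$ if and only if $\dom R\subseteq\dom S$ and every two--point set $e$ with $e^2\subseteq R$ satisfies $e^2\subseteq S$. By \eqref{eq:compat}, the stated bijection $\sE\to\sE'$ preserves this condition in both directions.

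(1) \emph{implies} (2). Let $\Theta:\sE\to\sE'$ be an order--isomorphism. Recall that $S$ \emph{covers} $R$ if $R\subsetneq S$ and no element lies strictly between them. Merging two classes of $R$ always gives a cover of $R$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $S$ cover $R$ in $\sE$. Then $\dom S\neq\dom R$ if and only if there is some $T\supsetneq S$ in $\sE$ such that $S$ is the only element strictly between $R$ and $T$.}
\smallskip

Put $C=\dom R$ and $D=\dom S$. Suppose that $C\neq D$. Since $S$ covers $R$, we have $S=R\cup\Delta_D$, and no member of $\CC$ lies strictly between $C$ and $D$. Obtain $T$ from $S$ by merging a class contained in $C$ with a point of $D\setminus C$. Let $V\in\sE$ and $R\subseteq V\subseteq T$. If $\dom V=C$, then $V\subseteq T\cap C^2=R$. Otherwise $\dom V=D$, so $S\subseteq V\subseteq T$ and $V$ is $S$ or $T$.

Now suppose that $C=D$, and let $T\supsetneq S$. If $\dom T\neq C$, put $V=R\cup\Delta_{\dom T}$. If $\dom T=C$, choose $(x,y)\in T\setminus S$ and obtain $V$ from $R$ by merging the classes of $x$ and $y$. In both cases $R\subsetneq V\subseteq T$ and $S\not\subseteq V$. So $V$ is a second element strictly between $R$ and $T$. This proves the claim.

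\smallskip
An element $T\in\sE$ is a diagonal $\Delta_C$ if and only if there are no $R,S\subseteq T$ with equal domains such that $S$ covers $R$. By the claim, $\Theta$ and $\Theta^{-1}$ preserve diagonals. So $\Theta\Delta_C=\Delta_{\theta C}$ for an order--isomorphism $\theta:\CC\to\CC'$. Since $\Delta_{\dom R}$ is the largest diagonal below $R$, we get $\dom\Theta R=\theta(\dom R)$.

Thus $\Theta$ maps $\sM(C,C)$ onto $\sM(\theta C,\theta C)$ for each $C\in\CC$. By Lemmas \ref{lem:graph} and \ref{lem:sigma}, this restriction is induced by a homeomorphism $h_C$ (this is Magill's case). Finally, applying $\Theta$ to the inclusion $\Delta_C\cup e^2\subseteq\Delta_D\cup e^2$ gives \eqref{eq:compat}.
\end{proof}

Call a family of compact subsets of a space \emph{upward closed} if it contains every compact superset of each of its members. The family $\CC_\PP(X)$ is upward closed whenever a kernel exists. It is also upward closed when $\PP$ is $\sigma$--compactness, which fails condition (W) by Example 2.17 of \cite{Ko1}.

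\begin{theorem}\label{thm:E}
Let $\PP$ and $\PP'$ be admissible, and let $\CC_\PP(X)$ and $\CC_{\PP'}(X')$ be non--empty and upward closed. Then the order--isomorphisms $\EE_\PP(X)\to\EE_{\PP'}(X')$ are precisely the mappings $R\mapsto h[R]$, where $h:X^*\to X'^*$ is a $k$--homeomorphism carrying $\CC_\PP(X)$ onto $\CC_{\PP'}(X')$.

In particular, if $X$ has the $\PP$--kernel $K$ and $X'$ has the $\PP'$--kernel $K'$, then the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\EE_\PP(X)$ and $\EE_{\PP'}(X')$ are order--isomorphic.
\item[\rm(2)] The pairs $(X^*,K)$ and $(X'^*,K')$ are $k$--homeomorphic.
\end{itemize}
\end{theorem}

\begin{proof}
Every such $h$ gives an order--isomorphism. Conversely, let an order--isomorphism be given by $\theta$ and the $h_C$, as in Theorem \ref{thm:perfect}. Both families are directed, and every compact set lies in a member of the respective family. Also, $\theta$ preserves cardinality.

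Suppose that $|X^*|\geq3$. Then the $h_C$ with $|C|\geq3$ combine to a $k$--homeomorphism $h:X^*\to X'^*$. If $|C|=2$, then $\theta C=h[C]$ by \eqref{eq:compat}. If $C=\{a\}$, choose distinct $x,y\neq a$; then $\theta C\subseteq\theta\{a,x\}\cap\theta\{a,y\}=\{h(a)\}$. So $\theta C=h[C]$ for all $C$.

Suppose that $|X^*|\leq2$. Then $\theta X^*=X'^*$, and $\theta$ maps the singletons in its domain injectively to singletons. Again there is a bijection $h$ with $\theta C=h[C]$ for all $C$.

On a set with at most two points all bijections act alike on equivalence relations. Hence $h_{\dom R}[R]=h[R]$ in every case. The last assertion follows because the kernel is the least member of its family.
\end{proof}

\section{Maximal $\PP$--extensions}

We turn to Question 6.1 of \cite{Ko1}. Lemma \ref{lem:MN} characterizes the maximal extensions by an irreducibility condition. The usual argument for irreducible restrictions then settles their existence and their remainders.

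\begin{theorem}
Let $X$ have the $\PP$--kernel $K$. The topology of every $Y\in\EE_\PP(X)$ can be refined to that of a maximal $\PP$--extension. The remainders of the maximal $\PP$--extensions of $X$ are exactly the continuous images of the members of $\CC(X^*,K)$.
\end{theorem}

\begin{proof}
The classes of $R_Y$ are compact. By Zorn's lemma there is therefore a minimal closed set $C\subseteq\dom R_Y$ which contains $K$ and meets every class. As in the proof of Lemma \ref{lem:MN}, the relation $R_Y\cap C^2$ gives the required refinement. The remainder, being compact in both topologies, keeps its topology. The second assertion now follows from Lemma \ref{lem:dict}.
\end{proof}

\begin{notation}
Let $(Z,K)$ be a pair and let $C\in\CC(Z,K)$. Denote by $C^\flat$ the compact set obtained from $C$ by deleting the isolated points of $C\setminus K$. Call a closed set $F\subseteq C$ \emph{thin in $C$} if $F\setminus K$ is nowhere dense in $C\setminus K$.
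\end{notation}

The set $C^\flat$ increases with $C$, and its finite subsets are thin in $C$. For a compact relation $R$ with domain $C$ we shall repeatedly use two immediate facts:
\begin{itemize}
\item If $R\in\sN(Z,K)$, then every class with more than one point lies in $C^\flat$.
\item If all classes with more than one point lie in a single thin set, then $R\in\sN(Z,K)$.
\end{itemize}

The next lemma is a variant of Kat\v etov's theorem that a space without isolated points is compact if its closed nowhere dense subsets are compact (see \cite{Bl} for results of this kind).

\begin{lemma}\label{lem:Kat}
Let $H$ be a locally compact space whose closed nowhere dense subsets are compact. Then the set $H^d$ of non--isolated points of $H$ is compact.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be a maximal disjoint family of non--empty open sets with compact closure. The set $H\setminus\bigcup\mathcal V$ is closed and nowhere dense, so it lies in an open set $O$ with compact closure. Choose one point from each non--empty set $(V\cap H^d)\setminus O$, where $V\in\mathcal V$.

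Each member of the open cover $\mathcal V\cup\{O\}$ contains at most one chosen point. The chosen points thus form a closed discrete subset of $H^d$. This set is nowhere dense in $H$, hence compact, hence finite. So the closed set $H^d$ is covered by $O$ and finitely many members of $\mathcal V$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $C\in\CC(Z,K)$. Let $f$ be a mapping of $C$ into a space such that the restrictions of $f$ to $C\setminus K$ and to all thin subsets of $C$ are continuous. Then $f|C^\flat$ is continuous.
\end{lemma}

\begin{proof}
Only continuity at a point $a\in K$ needs proof. Let $O$ be an open neighborhood of $f(a)$. By regularity it suffices to find a neighborhood of $a$ in $C^\flat$ which is mapped into $\cl O$. Since $K$ is thin, $a$ has an open neighborhood $V$ in $C$ with $f[K\cap\cl_CV]\subseteq O$. Put
\[G=\{x\in V\setminus K:f(x)\notin\cl O\},\qquad H=\cl_{C\setminus K}G.\]
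Then $G$ is open in $C$, the space $H$ is locally compact, and $f[H]$ misses $O$.

Let $N$ be closed and nowhere dense in $H$. Then $N\cup K$ is thin, so $f[\cl_CN]$ misses $O$. As $\cl_CN\subseteq\cl_CV$, the set $\cl_CN$ misses $K$. Thus $N$ is compact.

By Lemma \ref{lem:Kat} the set $H^d$ is compact, so $V\setminus H^d$ is a neighborhood of $a$. Since $G$ is open, $G\cap C^\flat\subseteq H^d$. Hence $f$ maps $(V\setminus H^d)\cap C^\flat$ into $\cl O$.
\end{proof}

\begin{definition}
A \emph{weak homeomorphism} $(Z,K)\to(Z',K')$ is a bijection $h:Z\to Z'$ which carries $\CC(Z,K)$ onto $\CC(Z',K')$ and whose restriction to $C^\flat$ is continuous for every $C\in\CC(Z,K)$.
\end{definition}

Such an $h$ maps $K$ onto $K'$. By Lemma \ref{lem:off} it is a homeomorphism on each $C\setminus K$. Hence $h[C^\flat]=h[C]^\flat$, and $h^{-1}$ is a weak homeomorphism too. For compact $Z$ and $Z'$, a weak homeomorphism is just a bijection which restricts to homeomorphisms $Z\setminus K\to Z'\setminus K'$ and $Z^\flat\to Z'^\flat$.

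\begin{definition}
A pair $(Z,K)$ is \emph{degenerate} if $|K|=2$ and every compact subset of $Z\setminus K$ is finite. Its \emph{normalization} is then $\big((Z/K)\oplus\{*\},K/K\big)$, where $Z/K$ is obtained by collapsing $K$ to a point. A non--degenerate pair is its own normalization.
\end{definition}

For a degenerate pair we have $C^\flat=K$ for all $C$. So $\sN(Z,K)$ consists of the relations $\Delta_C$ and $\Delta_C\cup K^2$. Sending these to $\Delta_{C/K}$ and $\Delta_{(C/K)\cup\{*\}}$, respectively, identifies $\sN(Z,K)$ with the corresponding ordered set of the normalization.

\begin{theorem}\label{thm:N}
Let $X$ have a $\PP$--kernel and let $X'$ have a $\PP'$--kernel. Let $(Z,K)$ and $(Z',K')$ be the normalizations of the pairs formed by $X^*$ and $X'^*$ with these kernels. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\NN_\PP(X)$ and $\NN_{\PP'}(X')$ are order--isomorphic.
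\item[\rm(2)] The pairs $(Z,K)$ and $(Z',K')$ are weakly homeomorphic.
\end{itemize}
The order--isomorphisms are precisely the mappings $R\mapsto h[R]$, where $h$ is a weak homeomorphism.
\end{theorem}

\begin{proof}
(2) \emph{implies} (1). Let $h$ be a weak homeomorphism and let $R\in\sN(Z,K)$ have domain $C$. Then $R=\Delta_C\cup(R\cap(C^\flat)^2)$, so $h[R]$ is compact. Since $h$ is a homeomorphism on $C\setminus K$, we get $h[R]\in\sN(Z',K')$. The same applies to $h^{-1}$.

(1) \emph{implies} (2). Let $\Theta:\sN(Z,K)\to\sN(Z',K')$ be an order--isomorphism. Let $D$ be the directed union of the sets $C^\flat$, where $C\in\CC(Z,K)$, and define $D'$ likewise. As the pairs are not degenerate, either $|K|=1$ or $|D|\geq3$, and similarly for $K'$ and $D'$.

The least element of $\sN(Z,K)$ is $\Delta_K$. The atoms are the relations $P_u=\Delta_{K\cup\{u\}}$ with $u\in Z\setminus K$, and the relations $\Delta_K\cup e^2$ with $e\in[K]^2$. Call an atom \emph{prime} if, whenever it is below an existing join $R\vee S$, it is below $R$ or below $S$.

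\smallskip
\noindent\textbf{Claim 1.} \emph{The prime atoms are exactly the $P_u$.}
\smallskip

Let $e=\{a,b\}\in[K]^2$. Since $|D|\geq3$, there are some $C$ and some $x\in C^\flat\setminus e$. The join of $\Delta_C\cup\{a,x\}^2$ and $\Delta_C\cup\{b,x\}^2$ is $\Delta_C\cup\{a,b,x\}^2$. So $\Delta_K\cup e^2$ is not prime.

Now let $T=R\vee S$ and $A=\dom R\cup\dom S$, and suppose that $u\in\dom T\setminus A$. Choose a closed neighborhood $B$ of $A$ in $\dom T$ with $u\notin B$, and put $T_1=(T\cap A^2)\cup\Delta_B$. We check that $T_1\in\sN(Z,K)$. Let $V$ be a non--empty open subset of $B\setminus K$. If $V\not\subseteq A$, then $V$ contains a one--point class of $T_1$. If $V\subseteq A$, then $V$ is open in $\dom T$, so it contains a class of $T$, and this is also a class of $T_1$. Thus $T_1$ is an upper bound of $R$ and $S$ which does not contain $T$. This contradiction proves the claim.

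\smallskip
By Claim 1 there is a bijection $g:Z\setminus K\to Z'\setminus K'$ with $\Theta P_u=P_{g(u)}$. Put $\theta C=K'\cup g[C\setminus K]$. Then $\dom\Theta R=\theta(\dom R)$, so $\theta$ maps $\CC(Z,K)$ onto $\CC(Z',K')$. Lemma \ref{lem:off} gives
\begin{equation}\label{eq:g}
g[C^\flat\setminus K]=(\theta C)^\flat\setminus K'.
\end{equation}

Among the members of $\sN(Z,K)$ with domain $C$, the least is $\Delta_C$ and the atoms are the $\Delta_C\cup e^2$ with $e\in[C^\flat]^2$. So $\Theta$ gives bijections $[C^\flat]^2\to[(\theta C)^\flat]^2$. As $\Theta$ preserves inclusion, these are compatible and combine to a bijection $\sigma:[D]^2\to[D']^2$.

Any finitely many edges lie in a single $C^\flat$, and the join of the corresponding atoms is the equivalence relation they generate. So $\sigma$ preserves cycles, as in the proof of Lemma \ref{lem:sigma}. By Lemma \ref{lem:graph}, applied to $G(D,D)$ and $G(D',D')$, it is induced by a bijection $h:D\to D'$. In particular
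\begin{equation}\label{eq:h}
h[C^\flat]=(\theta C)^\flat\quad\text{whenever }|C^\flat|\geq2.
\end{equation}

\noindent\textbf{Claim 2.} \emph{We can choose $h$ so that $h[K]=K'$ and $h=g$ on $D\setminus K$.}
\smallskip

If $|D|=|D'|\leq2$, then $|K|=|K'|=1$ and every bijection $D\to D'$ induces $\sigma$. The claim then follows from \eqref{eq:g}.

Let $|D|\geq3$. For $u\in D\setminus K$ we have
\[\bigcap\{C^\flat:u\in C^\flat\}=K\cup\{u\},\]
because $C$ can be replaced by the union of $K$ with an arbitrarily small closed neighborhood of $u$ in $C$. The same holds in $Z'$. By \eqref{eq:g} and \eqref{eq:h} we obtain $h[K\cup\{u\}]=K'\cup\{g(u)\}$. It therefore suffices to show that $h[K]=K'$. If $|K|\geq2$, this is \eqref{eq:h} with $C=K$. If $|K|=1$, intersect the equalities just obtained for two different points $u$. This proves the claim.

\smallskip
Extend $h$ by $g$ to a bijection $Z\to Z'$. It carries each $C\in\CC(Z,K)$ onto $\theta C$. A member of $\sN(Z,K)$ is determined by its domain $C$ and the relations $\Delta_C\cup e^2$ below it. So $\Theta R=h[R]$ for all $R$.

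Finally, let $F$ be non--empty and thin in $C$. Then $F$ is a class of $\Delta_C\cup F^2\in\sN(Z,K)$, so $h[F]$ is compact. The same applies to the closed subsets of $F$. Hence $h|F:F\to h[F]$ is a closed bijection between compact spaces, and is thus a homeomorphism. Also, $h$ is continuous on $C\setminus K$ by Lemma \ref{lem:off}. Lemma \ref{lem:cont} shows that $h|C^\flat$ is continuous.
\end{proof}

\section{Applications}

\subsection{Locally compact spaces}

For locally compact $X$ the space $X^*$ is compact, and the results take the form of Magill's theorem.

\begin{corollary}\label{cor:lc}
Let $X$ and $X'$ be locally compact spaces with the $\PP$--kernels $K$ and $K'$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] Some homeomorphism $X^*\to X'^*$ maps $K$ onto $K'$.
\item[\rm(2)] $\EE_\PP(X)$ and $\EE_\PP(X')$ are order--isomorphic.
\end{itemize}
If $|K|\neq2$ and neither $X^*\setminus K$ nor $X'^*\setminus K'$ is a singleton, these are equivalent to:
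\begin{itemize}
\item[\rm(3)] $\MM_\PP(X)$ and $\MM_\PP(X')$ are order--isomorphic.
\end{itemize}
If neither $X^*\setminus K$ nor $X'^*\setminus K'$ has an isolated point, then {\rm(1)} and {\rm(2)} are equivalent to:
\begin{itemize}
\item[\rm(4)] $\NN_\PP(X)$ and $\NN_\PP(X')$ are order--isomorphic.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:E}, \ref{thm:M} and \ref{thm:N}. Under the last assumption weak homeomorphisms between the two pairs are homeomorphisms. Also, $(X^*,K)$ is then degenerate only if $X^*=K$ has two points, which happens exactly when $\NN_\PP(X)$ has two elements. The same holds for $X'$.
\end{proof}

\begin{corollary}
Let $\PP$ be any perfect property possessed by compact spaces, and let $X$ and $X'$ be locally compact and non--compact. If $\EE_\PP(X)$ and $\EE_\PP(X')$ are order--isomorphic, then $X^*$ and $X'^*$ are homeomorphic.
\end{corollary}

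\begin{proof}
The sets $X^*$ and $X'^*$ are the largest members of $\CC_\PP(X)$ and $\CC_\PP(X')$. Apply Theorem \ref{thm:perfect}.
\end{proof}

\subsection{The range of the invariants}

A space is \emph{$[\kappa,\kappa]$--compact} if each of its open covers of size $\kappa$ has a subcover of smaller size. This property is compactness--like (Example 2.16 of \cite{Ko1}), and for $\kappa=\aleph_0$ it is countable compactness. The construction below combines the Tychonoff plank with the standard way of prescribing a Stone--\v Cech remainder (see \cite{GJ}).

\begin{theorem}\label{thm:real}
Let $(Z,K)$ be a pair. Let $\kappa\neq\aleph_1$ be an infinite regular cardinal with $\kappa>|\beta Z\setminus Z|$, and let $\PP$ be $[\kappa,\kappa]$--compactness. Then there is a locally--$\PP$ non--$\PP$ space $X$ such that $(X^*,\beta X\setminus\lambda_\PP X)$ is homeomorphic to $(Z,K)$. If $Z$ is compact, then $X$ is locally compact and $\PP$ may be taken to be countable compactness.
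\end{theorem}

\begin{proof}
Consider the compact subspace $L=(\beta Z\times\{\kappa\})\cup(K\times[0,\kappa])$ of $\beta Z\times[0,\kappa]$. Identify $Z$ with $Z\times\{\kappa\}\times\{\omega_1\}$ and put
\[X=(L\times[0,\omega_1])\setminus Z.\]
A continuous real function on $L\times[0,\omega_1)$ defines a continuous mapping of $[0,\omega_1)$ into the metric space $C(L)$, and such a mapping is eventually constant. Hence $\beta(L\times[0,\omega_1))=L\times[0,\omega_1]$. Since $X$ lies between these two spaces, $X^*=Z$.

Let $C\subseteq Z$ be compact, possibly empty. If $a\in K\setminus C$, then $\{a\}\times[0,\kappa)\times\{\omega_1\}$ is a closed non--$\PP$ subspace of $X\cup C$. So $X\cup C$ is non--$\PP$.

If $K\subseteq C$, then $X\cup C$ is the union of $L\times[0,\omega_1)$, a compact set, and a copy of $\beta Z\setminus Z$. The first of these is countably compact and is a union of $\aleph_1$ compact sets, so it has $\PP$ because $\kappa\neq\aleph_1$. The last has fewer than $\kappa$ points. Thus $X\cup C$ has $\PP$.

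Hence $K$ is the $\PP$--kernel of $X$. Being open in $X\cup K$, the space $X$ is locally--$\PP$. Lemma \ref{lem:kernel} now gives $K=\beta X\setminus\lambda_\PP X$.
\end{proof}

In the examples below, $X$ and $X'$ are obtained from the given pairs by Theorem \ref{thm:real}, with a common $\PP$. In the first three the spaces are locally compact and $\PP$ is countable compactness.

\begin{example}\label{ex:attach}
Let $Z=Z'=[0,3]$, $K=[0,1]\cup\{2\}$ and $K'=\{0\}\cup[1,2]$. The kernels are homeomorphic, and so are their complements and the spaces $X^*$ and $X'^*$. The pairs are not, since only in $K'$ is the isolated point an end point of $[0,3]$. By Corollary \ref{cor:lc}, none of the three ordered sets of $X$ is order--isomorphic to its counterpart for $X'$. In particular, the converse of Theorem \ref{thm:Ko2} fails.
\end{example}

\begin{example}
Let $Z=[0,1]\cup[2,3]$ and $K=\{1,2\}$. Let $Z'=[0,2]\cup\{3\}$ and $K'=\{1,3\}$. Define $h_0$ on $[0,1]\cup\{2\}$ by $h_0(t)=t$ for $t\leq1$ and $h_0(2)=3$. Define $h_1$ on $\{1\}\cup[2,3]$ by $h_1(1)=3$ and $h_1(t)=t-1$ for $t\geq2$. This is a twist. So $\MM_\PP(X)$ and $\MM_\PP(X')$ are order--isomorphic, although $X^*$ and $X'^*$ are not homeomorphic. By Corollary \ref{cor:lc}, the sets $\NN_\PP(X)$ and $\NN_\PP(X')$ are not order--isomorphic.
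\end{example}

\begin{example}
Let $K=K'=\{0,1,2\}$, $Z=K\cup\{1/n:n\geq2\}$ and $Z'=Z\cup\{1+1/n:n\geq2\}$. Every bijection $Z\to Z'$ fixing $K$ is a weak homeomorphism, while $Z$ and $Z'$ are not homeomorphic. So $\NN_\PP(X)$ and $\NN_\PP(X')$ are order--isomorphic, but $\MM_\PP(X)$ and $\MM_\PP(X')$ are not.
\end{example}

\begin{example}
Let $Z=\mathbf N$, let $Z'=\mathbf N\cup\{p\}\subseteq\beta\mathbf N$ with $p\notin\mathbf N$, and let $K=K'=\{1,2,3\}$. All compact subsets of $Z$ and $Z'$ are finite, so the pairs are $k$--homeomorphic. Hence all three ordered sets of $X$ are order--isomorphic to their counterparts for $X'$. Yet $X^*$ is discrete and $\lambda_\PP X'\setminus X'$ is not. Thus $k$--homeomorphisms cannot be replaced by homeomorphisms in our theorems, and local compactness cannot be dropped from Theorem \ref{thm:Ko2}.
\end{example}

\section{Question}

Theorem \ref{thm:perfect} applies to every perfect property, whereas Theorems \ref{thm:M} and \ref{thm:N} use a kernel. Kernels exist throughout the setting of Theorems \ref{thm:Ko1} and \ref{thm:Ko2}, but not for all perfect properties.

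\begin{question}
Let $\PP$ be a perfect property and let $X$ be a non--$\PP$ space without a $\PP$--kernel. What are the complete invariants of the ordered sets $\MM_\PP(X)$ and $\NN_\PP(X)$?
\end{question}

\end{document}
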